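\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newenvironment{enumabc}{\begin{enumerate}[label={(\alph*)}]}{\end{enumerate}}
\newenvironment{enumrom}{\begin{enumerate}[label={(\roman*)}]}{\end{enumerate}}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\B}{\mathrm{B}}
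\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}

\title{Polynomial pseudomonads and the plus construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
We use iterated commutators, which also assemble into a polynomial pseudomonad, to show that Quillen's \textit{plus construction} need not exist, and need not be unique, in an $\infty$-topos. In particular, we construct a simply connected acyclic sheaf which is not contractible, refuting the \textit{plus principle} considered by Hoyois and by Buchholtz, de Jong and Rijke. We deduce exactly which of excluded middle, choice, covering by sets and Whitehead's principle must be added to homotopy type theory in order to prove each half of Quillen's theorem.
\end{abstract}

\tableofcontents

\section{Review of polynomial pseudomonads}
\label{secPoly}

We begin with the description of type formers given by Awodey and Newstead \cite{AN}. Polynomials in general are treated in \cite{GK}, and their relation to univalence in \cite{AS}.

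\begin{definition}
A \textbf{polynomial} in a locally cartesian closed category is a morphism $p : B \to A$, which we regard as a family $(B_a \mid a \in A)$. Its \textbf{extension} is the functor $P_p(X) = \sum_{a \in A} X^{B_a}$. A \textbf{cartesian morphism} $p \Rightarrow q$ is a pullback square from $p$ to $q$. We write $i_1$ for the identity of the terminal object.
\end{definition}

Two polynomials $p : B \to A$ and $q : D \to C$ determine two families over $P_p(C)$, namely the \textbf{composite} $p \cdot q$ and the value of $P_p$ at the morphism $q$:
\[
p \cdot q = \Big( \sum_{b \in B_a} D_{m(b)} \ \Big|\ (a,m) \in P_p(C) \Big), \qquad
P_p(q) = \Big( \prod_{b \in B_a} D_{m(b)} \ \Big|\ (a,m) \in P_p(C) \Big).
\]

\begin{theorem}[{\cite[Lemmas 3.20 and 3.25]{AN}}]
\label{thmAN}
Let $p$ and $q$ be polynomials.
\begin{enumabc}
\item Any cartesian morphisms $\eta : i_1 \Rightarrow p$ and $\mu : p \cdot p \Rightarrow p$ are the unit and multiplication of a unique polynomial pseudomonad.
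\item Any cartesian morphism $\zeta : P_p(q) \Rightarrow q$ is the action of a unique polynomial pseudoalgebra over this pseudomonad.
\end{enumabc}
\end{theorem}

A pseudomonad is therefore a family closed under the unit and dependent sums, and a pseudoalgebra is a family closed under dependent products. It is this terminology that we shall use, rather than the tricategory in which its coherence cells live.

By \textit{type theory} we mean homotopy type theory \cite{UF}. A \textbf{subuniverse} $\mathcal{V}$ of a univalent universe $\mathcal{U}$ has an associated polynomial $p_{\mathcal{V}} = (A \mid A : \mathcal{V})$. By univalence, the cartesian morphisms from a given polynomial to $p_{\mathcal{V}}$ form a proposition, so the structures in Theorem \ref{thmAN} become properties.

\begin{definition}
A subuniverse $\mathcal{V}$ is a \textbf{pseudomonad} if $p_{\mathcal{V}}$ admits $\eta$ and $\mu$; that is, if $\mathcal{V}$ contains the unit type and is closed under dependent sums. It is a \textbf{pseudoalgebra} if there is a cartesian morphism $P_{p_{\mathcal{U}}}(p_{\mathcal{V}}) \Rightarrow p_{\mathcal{V}}$; that is, if $\mathcal{V}$ is closed under products indexed by arbitrary types in $\mathcal{U}$.
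\end{definition}

\begin{remark}
\label{rmkSemantics}
Our $\infty$-toposes are those of \cite{HTT}, and $\Spc$ is the $\infty$-topos of spaces. Type theory is interpreted in an $\infty$-topos as in \cite{Shulman}; for this we assume enough inaccessible cardinals, all larger than the sites that occur. An \textbf{inverse image functor} is one that preserves colimits and finite limits, and hence also truncations and connectivity. We use the same symbol for a space and for the constant object it determines, and we write $\Gamma$ for global sections.

Say that a class of objects \textbf{covers} an $\infty$-topos if every object receives an effective epimorphism from a coproduct of its members. In that case a proposition over an object $C$ holds as soon as it holds after pullback along every map $U \to C$ with $U$ in the class. This is how we shall verify axioms.
\end{remark}

\section{Review of the plus construction}
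\label{secPlus}

Acyclic maps and the plus construction \cite{Quillen,HH} were studied in $\infty$-toposes by Hoyois \cite{Hoyois}, following Raptis \cite{Raptis}, and in type theory by Buchholtz, de Jong and Rijke \cite{BJR}. Throughout this section we work in type theory. The proofs given here adapt classical arguments.

\begin{definition}
A type is \textbf{acyclic} if its suspension is contractible. A group is \textbf{perfect} if it is generated by commutators, and a type $X$ is \textbf{hypoabelian} if every perfect subgroup of every $\pi_1(X,x)$ is trivial. A map is acyclic (resp.\ hypoabelian) if its fibres are.
\end{definition}

\begin{theorem}[\cite{BJR}]
\label{thmBJR}
The following hold.
\begin{enumabc}
\item A map $A \to B$ is acyclic if and only if its codiagonal $B +_A B \to B$ is an equivalence. A type $A$ is acyclic if and only if $Z \to Z^A$ is an embedding for all $Z$.
\item Acyclic maps are closed under composition, pullback and pushout.
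\item An acyclic type is connected and has perfect fundamental groups. If it is simply connected, then it is $\infty$-connected.
\end{enumabc}
\end{theorem}

By (a), inverse image functors preserve acyclic maps.

\begin{definition}
Let $X$ be a pointed connected type and $Q$ a perfect normal subgroup of $\pi_1 X$. A \textbf{plus construction} for $(X,Q)$ is an acyclic map $f : X \to X'$ such that $Q$ is the kernel of $\pi_1 f$.
\end{definition}

Quillen's theorem says that, for spaces, plus constructions exist and are unique. We consider the following three statements, all true of spaces.
\begin{itemize}
\item[\ax{Ex}:] Every pair $(X,Q)$ merely has a plus construction.
\item[\ax{PP}:] Every simply connected acyclic type is contractible. This is the \textbf{plus principle}.
\item[\ax{Fac}:] The acyclic maps and the hypoabelian maps form an orthogonal factorisation system, in the sense of \cite{RSS}.
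\end{itemize}

\begin{lemma}
\label{lemUnique}
The plus principle holds if and only if plus constructions are unique up to equivalence under $X$. It implies that an acyclic map of pointed connected types which is injective on $\pi_1$ is an equivalence.
\end{lemma}

\begin{proof}
Assume \ax{PP}, and let $Y \to Y'$ be such a map. The fundamental group of its fibre is a quotient of $\pi_2 Y'$, so it is abelian as well as perfect. The fibre is therefore simply connected, and so contractible.

Two plus constructions $X_1, X_2$ for $(X,Q)$ both have $1$-truncation $\B(\pi_1 X/Q)$ under $X$, so their pushout under $X$ maps to this type. The acyclic maps from $X_1$ and $X_2$ to the pushout are thus injective on $\pi_1$, and hence are equivalences. Conversely, if $A$ is pointed, simply connected and acyclic, then both $\mathrm{id}_A$ and $A \to 1$ are plus constructions for the trivial subgroup.
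\end{proof}

\begin{lemma}
\label{lemHypo}
The hypoabelian types form a pseudomonad. If \ax{Fac} holds, then they form a pseudoalgebra and \ax{PP} holds.
\end{lemma}

\begin{proof}
The unit type is hypoabelian. Let $F \to E \to A$ be a fibre sequence with $F$ and $A$ hypoabelian, and let $Q \subseteq \pi_1 E$ be perfect. Then $Q$ dies in $\pi_1 A$, so its preimage in $\pi_1 F$ is a central extension of $Q$. The commutator subgroup of such an extension is perfect and maps onto $Q$. Hence $Q$ is trivial.

Under \ax{Fac}, the hypoabelian types are those right orthogonal to the acyclic maps, so they are closed under products. If $A$ is simply connected and acyclic, then $A \to 1$ lies in both classes and is an equivalence.
\end{proof}

We shall measure our three statements against four familiar axioms \cite{UF}, each asserted for all universes:
\begin{itemize}
\item[\ax{LEM}:] Every proposition is decidable.
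\item[\ax{AC}:] Every surjection between sets merely has a section.
\item[\ax{SC}:] Every type merely receives a surjection from a set.
\item[\ax{WP}:] Every $\infty$-connected type is contractible.
\end{itemize}
Recall that \ax{AC} implies \ax{LEM}. The conjunction of \ax{AC} and \ax{SC} is equivalent to the axiom $\ax{AC}_\infty$, which says that every surjection from a type onto a set merely has a section. Indeed, in one direction we cover the domain by a set, and in the other we split $X \to \|X\|_0$.

\begin{proposition}
\label{propPositive}
The following implications hold.
\begin{enumabc}
\item $\ax{AC}_\infty$ implies \ax{Ex}.
\item \ax{WP} implies \ax{PP}.
\item $\ax{AC}_\infty$ and \ax{WP} together imply \ax{Fac}.
\end{enumabc}
\end{proposition}

\begin{proof}
(a) For each $q \in Q$ choose a loop $\ell_q$ representing $q$. Then choose a product of commutators $r_q$ in letters from $Q$, and a path $\ell_q = r_q(\ell)$. This gives a pointed map $A \to X$, where $A$ is generated by a point, loops $e_q$, and paths $e_q = r_q(e)$. For any pointed $Z$, the type of pointed maps $A \to \Omega Z$ is
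\[
\sum_{y : Q \to \Omega^2 Z}\ \prod_{q : Q}\ \big(y_q = r_q(y)\big).
\]
It is contractible, since $r_q(y) = \mathrm{refl}$ by Eckmann--Hilton. Hence $A$ is acyclic, and so is the map from $X$ to the cofibre $X'$ of $A \to X$. This map kills $Q$. It kills nothing more, because $X \to \B(\pi_1X/Q)$ is null on $A$ and so extends to $X'$.

(b) This is Theorem \ref{thmBJR}(c).

(c) Both classes are closed under composition, by Theorem \ref{thmBJR} and Lemma \ref{lemHypo}. For orthogonality, it suffices to show that the embedding $Z \to Z^A$ is surjective when $A$ is acyclic and $Z$ is hypoabelian. We may suppose $A$ pointed. A map $A \to Z$ kills the perfect group $\pi_1A$, so it lifts to a universal cover $\widetilde{Z}$. The map from $\widetilde{Z}$ to the cofibre of the lift is acyclic, hence an equivalence by Lemma \ref{lemUnique}. So the lift is constant.

Factorisations are now unique. It therefore suffices, working on each component of each fibre, to factor $X \to 1$ for $X$ pointed and connected. By \ax{LEM} we can form the join $Q$ of all perfect subgroups of $\pi_1X$. It is perfect and normal, and $\pi_1X/Q$ has no nontrivial perfect subgroup. Apply (a).
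\end{proof}

It has been open whether any axioms are needed here. The question whether the plus principle holds in every $\infty$-topos goes back to Hoyois \cite{Hoyois}. Buchholtz, de Jong and Rijke \cite{BJR} assume the principle for several of their results. They also leave the construction of the acyclic factorisation system as their main open problem, with the hypoabelian maps as the intended right class.

By Lemma \ref{lemHypo}, \ax{Fac} fails if the hypoabelian types are not closed under products. Without choice, a product of simply connected types may have a nontrivial fundamental group. To find a perfect subgroup there, we need commutators of unbounded depth which do not vanish in families. Section \ref{secCommutators} obtains these by substitution of words, and uses them to refute both \ax{Ex} and \ax{PP}. Section \ref{secMain} concludes that Proposition \ref{propPositive} is sharp.

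\section{Iterated commutators in families}
\label{secCommutators}

From now on we argue in ordinary classical mathematics.

\subsection{A pseudomonad of words}

For a finite set $B$, let $F(B)$ be the free group on $B$. Let $R(B)$ be the free associative $\FF_2$-algebra on letters $\xi_b$, for $b \in B$, modulo all monomials in which a letter is repeated. Since $(1+\xi_b)^2 = 1$, there is a homomorphism
\[
M : F(B) \to R(B)^{\times}, \qquad M(b) = 1 + \xi_b .
\]
This is the reduced Magnus expansion of Milnor \cite{Milnor}.

\begin{definition}
Let $B$ be nonempty. A word $w \in F(B)$ is \textbf{full} if $M(w) = 1 + \lambda(w)$, where $\lambda(w)$ is a nonzero sum of monomials each containing every letter. The \textbf{polynomial of full words} is the family of sets
\[
\mathsf{w} = \big(B \ \big|\ (B,w) \text{ with } w \in F(B) \text{ full}\big),
\]
where $B$ ranges over the nonempty hereditarily finite sets.
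\end{definition}

\begin{theorem}
\label{thmWords}
The polynomial $\mathsf{w}$ is a polynomial pseudomonad, with multiplication given by substitution.
\end{theorem}

\begin{proof}
By Theorem \ref{thmAN}, we need only supply $\eta$ and $\mu$. The generator of $F(1)$ is full, which gives $\eta$.

For $\mu$, let $w \in F(B)$ and $u_b \in F(C_b)$, for $b \in B$, be full. Put $C = \sum_{b \in B} C_b$, and let $w(u) \in F(C)$ be the result of substituting $u_b$ for $b$. A product in which $\lambda(u_b)$ occurs twice vanishes in $R(C)$, so $\xi_b \mapsto \lambda(u_b)$ defines an algebra homomorphism $\sigma : R(B) \to R(C)$. Checking on generators of $F(B)$, we find
\[
M(w(u)) = \sigma(M(w)) = 1 + \sigma(\lambda(w)).
\]
A term of $\sigma(\lambda(w))$ is obtained by choosing a monomial $\xi_{b_1} \cdots \xi_{b_d}$ of $\lambda(w)$ and a monomial of each $\lambda(u_{b_i})$, and concatenating the latter. The result contains every letter of $C$ once, and it determines all the choices. So nothing cancels, and $w(u)$ is full.
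\end{proof}

\begin{example}
\label{exCommutator}
The commutator of the two generators of $F(2)$ is full, since its expansion is $1 + \xi_0\xi_1 + \xi_1\xi_0$. It defines a cartesian morphism to $\mathsf{w}$ from the polynomial $2 \to 1$. Composing $n$ copies of this morphism and applying $\mu$, we obtain a full word $c_n \in F(2^n)$, where $2^n$ is the set of binary strings of length $n$.

Explicitly, for a string $v$ of length $|v| \le n$, define $c_{n,v} \in F(2^n)$ by
\[
c_{n,v} = v \quad \text{if } |v| = n, \qquad c_{n,v} = [c_{n,v0}, c_{n,v1}] \quad \text{if } |v| < n .
\]
Then $c_n = c_{n,\varnothing}$, and $c_{n+1}$ results from $c_n$ by substituting $[v0,v1]$ for each $v$.
\end{example}

We now evaluate words in loop spaces. Fix $m \ge 1$, and put
\[
L = K(\ZZ/2,m) = \Omega K(\ZZ/2,m+1), \qquad Z(B) = \bigvee_{b \in B} K(\ZZ/2,m+1).
\]
The space $Z(B)$ is simply connected, and its summands give maps $x_b : L \to \Omega Z(B)$. Homotopy classes of maps into a loop space form a group, so a word $w \in F(B)$ determines a class
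\[
\widehat{w} : L^B \to \Omega Z(B), \qquad \widehat{w}(s) = w\big(x_b(s_b) \mid b \in B\big).
\]
Let $S^m \to L$ be the generator of $\pi_m L$.

\begin{theorem}
\label{thmEssential}
If $w$ is full, then the restriction of $\widehat{w}$ to $(S^m)^B$ is not null-homotopic.
\end{theorem}

\begin{proof}
We use homology with coefficients in $\FF_2$. The algebra $H_*(\Omega Z(B))$ is the free product of $B$ copies of $H_*(L)$. Indeed, it is computed by the cobar construction \cite{Adams}, which turns wedges into free products, and over a field homology commutes with free products of augmented algebras. Let $\overline{\xi}_b$ be the nonzero class of degree $m$ in the factor $b$. It follows that the monomials in the $\overline{\xi}_b$ with no repeated letter are linearly independent.

The homology of $(S^m)^B$ has a basis $(t_C \mid C \subseteq B)$, and its diagonal sends $t_C$ to the sum of $t_{C'} \otimes t_{C''}$ over all decompositions $C = C' \sqcup C''$. Let $D$ be the convolution algebra of linear maps $H_*((S^m)^B) \to H_*(\Omega Z(B))$. Send a monomial $\xi_{b_1} \cdots \xi_{b_k}$ of $R(B)$ to the linear map which takes the value $\overline{\xi}_{b_1} \cdots \overline{\xi}_{b_k}$ at $t_{\{b_1,\dots,b_k\}}$ and vanishes on the other basis elements. By the preceding remarks, this is an injective algebra homomorphism $R(B) \to D$.

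Taking homology sends pointwise products of maps $(S^m)^B \to \Omega Z(B)$ to products in $D$. It sends $s \mapsto x_b(s_b)$ to the image of $1+\xi_b$. Hence it sends $\widehat{w}$ to the image of $M(w) \ne 1$, whereas a null-homotopic map is sent to $1$.
\end{proof}

We abbreviate $K_n = L^{2^n}$ and $Z_n = Z(2^n)$. Thus $\widehat{c}_n : K_n \to \Omega Z_n$ is a nontrivial loop in the space $\Map(K_n,Z_n)$.

\begin{lemma}
\label{lemSurvive}
Let $Y$ be a space and $g$ a loop in $\Map(K_n,Y)$. Suppose that some map $\varphi : Y \to Z_n$ sends $g$ to $\widehat{c}_n$. If $f : Y \to Y'$ is an integral homology equivalence, for instance an acyclic map, then $f$ sends $g$ to a nontrivial loop in $\Map(K_n,Y')$.
\end{lemma}

\begin{proof}
Simply connected spaces are local for integral homology equivalences \cite{Bousfield}. Hence $\varphi$ factors through $f$ up to homotopy, and Theorem \ref{thmEssential} applies.
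\end{proof}

\subsection{Commutators that cannot be killed}

We next build an $\infty$-topos containing a generic point of each $K_n$, in which only finitely many of these points can be trivialised at once.

Write $K_{<N} = K_0 \times \dots \times K_{N-1}$. The projections make these spaces into a tower $\NN^{\mathrm{op}} \to \Spc$; let $\Orb \to \NN^{\mathrm{op}}$ be the associated left fibration. An object of $\Orb$ is a pair $(N,k)$ with $k \in K_{<N}$, and we call $N$ its \textbf{level}. For $N' \ge N$, a morphism $(N',k') \to (N,k)$ is a path from the projection of $k'$ to $k$. Every object of level $N$ is equivalent to $U_N = (N,\ast)$.

The slice $\Orb_{/U_N}$ is obtained in the same way from the tower
\begin{equation}
\label{eqSlice}
K_N \times \dots \times K_{N'-1} \qquad (N' \ge N).
\end{equation}
These spaces are connected, so each map into $U_N$ factors through each map into $U_N$ from a lower or equal level. Consequently a nonempty sieve contains all maps from all sufficiently high levels. It follows that the nonempty sieves form a Grothendieck topology on $\Orb$.

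\begin{definition}
Let $\E_m$ be the hypercompletion of the $\infty$-topos of sheaves on $\Orb$. We again write $U_N$ for the image of a representable in $\E_m$; these objects cover $\E_m$.
\end{definition}

\begin{lemma}
\label{lemAxioms}
The axioms \ax{WP} and \ax{LEM} hold in $\E_m$. Moreover, \ax{SC} holds in $\E_1$ and \ax{AC} holds in $\E_2$.
\end{lemma}

\begin{proof}
The slices of $\E_m$ are hypercomplete, which gives \ax{WP}. By Remark \ref{rmkSemantics}, we may check the other axioms over the objects $U_N$.

Subobjects of $U_N$ correspond to closed sieves. Each of these is empty or maximal, which gives \ax{LEM}.

If $m=1$, then $\Orb$ is an ordinary category. Coproducts of the $U_N$ are then $0$-truncated, which gives \ax{SC}.

If $m=2$, then the spaces \eqref{eqSlice} are simply connected, so the homotopy category of $\Orb_{/U_N}$ is the poset $(\NN_{\ge N})^{\mathrm{op}}$. The $0$-truncated objects over $U_N$ are the sheaves of sets on this poset. Since all nonempty sieves cover, these are the constant presheaves. They form a category equivalent to that of sets, where surjections split, which gives \ax{AC}.
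\end{proof}

\begin{lemma}
\label{lemPoints}
For each $n$ there are a global element $\tau_n$ of $K_n$ in $\E_m$ and an inverse image functor $\rho_n : \E_m \to \Spc_{/K_n}$ such that:
\begin{enumrom}
\item $\rho_n(\tau_n)$ is the diagonal section of $K_n \times K_n \to K_n$;
\item $\rho_n(U_N)$ has a global section whenever $N \le n$.
\end{enumrom}
\end{lemma}

\begin{proof}
The objects of level greater than $n$ form a subterminal presheaf $J_n$, whose sheafification is terminal. Taking the coordinate in $K_n$ defines a map from $J_n$ to the constant presheaf $K_n$. This gives $\tau_n$.

For $k \in K_n$ and $N > n$, let $\iota_N(k)$ be the object of level $N$ whose coordinate in $K_n$ is $k$ and whose other coordinates are base points. This is a functor $K_n \times (\NN_{>n})^{\mathrm{op}} \to \Orb$. For a presheaf $Y$, put
\[
\rho_n(Y)(k) = \operatorname*{colim}_{N > n} Y(\iota_N(k)).
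\]
This preserves colimits and finite limits. It inverts the inclusion of a nonempty sieve, since that inclusion is an equivalence at high levels. It therefore factors through sheaves, and then through $\E_m$ because $\Spc_{/K_n}$ is hypercomplete.

Property (i) holds because the coordinate of $\iota_N(k)$ in $K_n$ is $k$. For $N \le n$, the projection of $\iota_{N'}(k)$ to $K_{<N}$ is the base point, naturally in $k$ and $N'$. This gives (ii).
\end{proof}

\begin{definition}
A global loop $g$ of a pointed object $Y$ of $\E_m$ is \textbf{generic} if, for every $n$, some pointed map $Y \to Z_n$ sends $g$ to the global loop $\widehat{c}_n(\tau_n)$.
\end{definition}

\begin{lemma}
\label{lemGeneric}
If $g$ is generic, then the proposition `some acyclic map out of $Y$ kills the class of $g$ in $\pi_1Y$' is false in $\E_m$.
\end{lemma}

\begin{proof}
This proposition is the truncation of the type of triples consisting of a type $Y'$, an acyclic map $f : Y \to Y'$ and a null-homotopy of $f(g)$. If that type is not the initial object, then it receives a map from some $U_N$, and we have such a triple in $(\E_m)_{/U_N}$.

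Take $n \ge N$. Applying $\rho_n$ and pulling back along the section of Lemma \ref{lemPoints}(ii) is an inverse image functor $(\E_m)_{/U_N} \to \Spc_{/K_n}$. It yields an acyclic map of spaces $\rho_nY \to Y''$ over $K_n$, which sends the loop of sections $\rho_n(g)$ to a trivial loop. In particular the image of $\rho_n(g)$ in $\Map(K_n,Y'')$ is trivial.

On the other hand, genericity provides a map $\rho_nY \to Z_n \times K_n \to Z_n$, and by Lemma \ref{lemPoints}(i) it sends $\rho_n(g)$ to $\widehat{c}_n$. This contradicts Lemma \ref{lemSurvive}.
\end{proof}

\begin{theorem}
\label{thmProduct}
In $\E_m$, the hypoabelian types do not form a pseudoalgebra, and \ax{Ex} fails.
\end{theorem}

\begin{proof}
Let $Y = \prod_{n \in \NN} Z_n$, the product being taken in $\E_m$. Each factor is simply connected, hence hypoabelian. For a binary string $v$, let $a_v$ be the global loop of $Y$ whose component in $Z_n$ is $\widehat{c}_{n,v}(\tau_n)$ if $n \ge |v|$, and trivial otherwise.

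The loops $a_v$ and $[a_{v0},a_{v1}]$ agree in every component $n > |v|$. They therefore differ by a loop in the finite product $Z_0 \times \dots \times Z_{|v|}$, which is simply connected. Hence
\[
a_v = [a_{v0},a_{v1}] \quad \text{in the group object } \pi_1Y .
\]
So the $a_v$ generate a perfect subgroup, and its normal closure $Q$ is perfect too.

The loop $g = a_{\varnothing}$ lies in $Q$, and the projections show that it is generic. By Lemma \ref{lemGeneric}, applied to the identity map, its class is nontrivial. Thus $Y$ is not hypoabelian. The loop $g$ is also generic in the component $Y_0$ of the base point, so by the same lemma $(Y_0,Q)$ has no plus construction.
\end{proof}

When $m=1$, existence fails even in the case which motivated Quillen, that of a classifying space.

\begin{theorem}
\label{thmGroup}
In $\E_1$ there is a perfect group $G$ such that $(\B G,G)$ has no plus construction.
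\end{theorem}

\begin{proof}
Let $\widetilde{I} = \mathrm{SL}_2(\FF_5)$, and let $I = \widetilde{I}/\{\pm 1\}$, which is the perfect group $A_5$. The matrices
\[
\widetilde{a} = \begin{pmatrix} 2 & 0 \\ 0 & 3 \end{pmatrix}, \qquad t = \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix}
\]
satisfy $t^2 = -1$ and $t\widetilde{a}t^{-1} = -\widetilde{a}$. Conjugation by $t$ thus defines actions of $\ZZ/2$ on $\widetilde{I}$ and on $I$, and the latter fixes the image $a$ of $\widetilde{a}$.

The central extension $\widetilde{I} \rtimes \ZZ/2 \to I \rtimes \ZZ/2$ splits over $\ZZ/2$. Its classifying map is therefore a family of pointed maps
\[
e_s : \B I_s \to K(\ZZ/2,2) \qquad (s \in L = \B(\ZZ/2)),
\]
where $(I_s \mid s \in L)$ is the family of groups given by the action. The map $L \to L$ defined by $s \mapsto e_s(a)$ is not null-homotopic. Indeed, the extension of $\ZZ \times \ZZ/2$ obtained by pulling back along $a$ is not abelian, so it does not split. This map is therefore homotopic to the identity.

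For $s \in K_n$, form the free product of the groups $I_{s_v}$, for $v \in 2^n$. It is perfect, and its classifying space is the wedge of the $\B I_{s_v}$. The maps $e_{s_v}$ send this wedge to $Z_n$, taking the copy of $a$ in the factor $v$ to $x_v(s_v)$, naturally in $s$. Now apply the inverse image functor $\Spc_{/K_n} \to \E_1$ given by pullback along $\tau_n$. We obtain a perfect group $G_n$ in $\E_1$, a family $b_n = (b_{n,v} \mid v \in 2^n)$ of global elements, and a pointed map $\B G_n \to Z_n$ sending $c_n(b_n)$ to $\widehat{c}_n(\tau_n)$.

Let $a_v$ be the global element of $\prod_n G_n$ whose component in $G_n$ is $c_{n,v}(b_n)$ if $n \ge |v|$, and trivial otherwise. Let $G$ be the subgroup generated by the $a_v$ and the factors $G_n$. Each $a_v$ differs from $[a_{v0},a_{v1}]$ by an element of the perfect subgroup $G_0 \times \dots \times G_{|v|}$, so $G$ is perfect. The maps $\B G \to \B G_n \to Z_n$ show that $a_{\varnothing}$ is a generic loop of $\B G$, and Lemma \ref{lemGeneric} finishes the proof.
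\end{proof}

\subsection{A simply connected acyclic sheaf}

The same words refute the plus principle. This time we place the relations $a_v = [a_{v0},a_{v1}]$ in a colimit rather than in a product. We use two theorems about the $\infty$-topos $\Sh(T)$ of sheaves of spaces on a compact Hausdorff space $T$; note that it is not hypercompleted.

\begin{theorem}[{\cite[Theorem 7.1.0.1; Remark 7.3.1.5 and \S7.3.4]{HTT}}]
\label{thmLurie}
Let $T$ be a compact Hausdorff space.
\begin{enumabc}
\item For a constant sheaf $Y$, the set $\pi_0\Gamma(Y)$ is in bijection with the set of homotopy classes of maps from $T$ to the realisation of $Y$, naturally in $Y$.
\item The functor $\Gamma : \Sh(T) \to \Spc$ preserves filtered colimits.
\end{enumabc}
\end{theorem}

\begin{theorem}
\label{thmSheaf}
Let $T$ be a countably infinite product of circles. There is a pointed object $X$ of $\Sh(T)$ which is $\infty$-connected and acyclic, but not contractible.
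\end{theorem}

\begin{proof}
Let $y : S^1 \to \Omega S^2$ be the unit of the suspension--loop adjunction. For a wedge of $2$-spheres, write $y_v$ for the corresponding map into the summand $v$. Regard the Whitehead product $S^1 \wedge S^2 \to S^2 \vee S^2$ as a pointed family of pointed maps
\[
f_\theta : S^2 \to S^2 \vee S^2 \qquad (\theta \in S^1).
\]
The Whitehead product is adjoint, up to sign, to the Samelson product, and its suspension is null \cite[Chapter X]{Whitehead}. Choosing the sign suitably, we have:
\begin{enumrom}
\item $\Omega f_\theta(y(s)) \simeq [y_0(\theta),y_1(s)]$, as functions of $(\theta,s) \in S^1 \times S^1$;
\item $\theta \mapsto \Sigma f_\theta$ is null-homotopic as a family of pointed maps.
\end{enumrom}

Index the circles of $T$ by the binary strings together with one further symbol $\ast$. By Theorem \ref{thmLurie}(a), the projections give global elements $\theta_v$ and $\theta_\ast$ of the constant sheaf $S^1$. Let $W_n$ be the constant sheaf $\bigvee_{v \in 2^n} S^2$. Define $h_n : W_n \to W_{n+1}$ by mapping the summand $v$ to the summands $v0$ and $v1$ via $f_{\theta_v}$, and put
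\[
X = \operatorname{colim}\big(W_0 \xrightarrow{h_0} W_1 \xrightarrow{h_1} W_2 \xrightarrow{h_2} \cdots\big).
\]

By (ii), each $\Sigma h_n$ factors through the terminal object. Hence $\Sigma X$ is terminal, and $X$ is acyclic. Each $\theta_v$ is locally equal to the base point, so each $h_n$ is locally null and induces zero on homotopy sheaves. Hence $X$ is $\infty$-connected.

It remains to find a nontrivial global loop. Define
\[
s_{\varnothing} = \theta_\ast, \qquad s_{v0} = \theta_v, \qquad s_{v1} = s_v ,
\]
and let $g_n = c_n\big(y_v(s_v) \mid v \in 2^n\big)$ in the group $\pi_0\Gamma(\Omega W_n)$. By (i), the homomorphism induced by $h_n$ sends $y_v(s_v)$ to $[y_{v0}(s_{v0}),y_{v1}(s_{v1})]$. By Example \ref{exCommutator}, it therefore sends $g_n$ to $g_{n+1}$.

By induction on $n$, the family $(s_v \mid v \in 2^n)$ lists $\theta_\ast$ and the $\theta_u$ with $|u|<n$, each exactly once. So under Theorem \ref{thmLurie}(a), the element $g_n$ corresponds to a composite
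\[
T \longrightarrow (S^1)^{2^n} \longrightarrow \Omega W_n
\]
whose first map is a coordinate projection, and thus has a section. Follow the second map by the map $\Omega W_n \to \Omega Z_n$ induced by the generator $S^2 \to K(\ZZ/2,2)$. The result is the restriction of $\widehat{c}_n$, for $m=1$, and it is not null-homotopic by Theorem \ref{thmEssential}. Hence $g_n \ne 1$ for all $n$.

Finally, $\Omega$ preserves filtered colimits, and so does $\Gamma$ by Theorem \ref{thmLurie}(b). The $g_n$ therefore define a nontrivial element of $\pi_0\Gamma(\Omega X) = \operatorname{colim}_n \pi_0\Gamma(\Omega W_n)$.
\end{proof}

One might suspect that this example, like those of the previous subsection, only reflects a failure of choice. It can, however, be moved to an $\infty$-topos in which choice holds.

\begin{theorem}
\label{thmChoice}
There is an $\infty$-topos $\mathcal{F}$ in which $\ax{AC}_\infty$ holds and \ax{PP} fails.
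\end{theorem}

\begin{proof}
Let $\mathcal{X} = \Sh(T)$, with hypercompletion $\mathcal{X}^{\wedge}$. Let $\Ret$ be the category generated by $i : 0 \to 1$ and $r : 1 \to 0$ subject to $ri = \mathrm{id}$. Its object $0$ is both initial and terminal. Form the pullbacks
\[
\mathcal{R} = \Fun(\Ret,\mathcal{X}) \times_{\Fun(\Ret,\mathcal{X}^{\wedge})} \mathcal{X}^{\wedge}, \qquad \mathcal{F} = \Spc \times_{\mathcal{X}} \mathcal{R},
\]
using constant diagrams in the first, and constant sheaves and evaluation at $0$ in the second. All the functors involved are inverse image functors. By \cite[Proposition 6.3.2.3]{HTT}, such pullbacks are $\infty$-toposes, and their projections are inverse image functors.

An object $(A,Y)$ of $\mathcal{F}$ consists of a space $A$ and a retraction diagram $A \to Y \to A$ in $\mathcal{X}$ whose two maps are $\infty$-connected. The functors taking it to $A$ and to $Y$ are jointly conservative. So colimits, finite limits, truncatedness and connectivity can all be checked on these two components. In particular, for $X$ as in Theorem \ref{thmSheaf}, the object $(1,X)$ is simply connected and acyclic but not terminal.

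Since $0$ is initial in $\Ret$, we have $\Gamma(A,Y) = A$. A map $(A,Y) \to (A',Y')$ is an effective epimorphism exactly when $A \to A'$ is, because $A' \to Y'$ is always one. It follows that the terminal object covers $\mathcal{F}$, and that every effective epimorphism onto a coproduct of terminal objects has a section.

If $(A,Y)$ is $0$-truncated, then $A \to Y$ is an $\infty$-connected map between truncated objects, hence an equivalence. So $(A,Y)$ is a coproduct of terminal objects, and effective epimorphisms onto it split. By Remark \ref{rmkSemantics}, this proves $\ax{AC}_\infty$.
\end{proof}

\section{Plus constructions need not exist and need not be unique}
\label{secMain}

The three models of Section \ref{secCommutators} account for every combination of axioms not covered by Proposition \ref{propPositive}.

\begin{theorem}
\label{thmMain}
Let $\mathcal{A}$ be a subset of $\{\ax{LEM},\ax{AC},\ax{SC},\ax{WP}\}$. Homotopy type theory with the axioms in $\mathcal{A}$ proves:
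\begin{enumabc}
\item that plus constructions exist, if and only if $\mathcal{A}$ contains \ax{AC} and \ax{SC};
\item the plus principle, or equivalently that plus constructions are unique, if and only if $\mathcal{A}$ contains \ax{WP};
\item that the acyclic and hypoabelian maps form an orthogonal factorisation system, if and only if $\mathcal{A}$ contains \ax{AC}, \ax{SC} and \ax{WP}.
\end{enumabc}
In particular, each of these statements fails in some $\infty$-topos.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{propPositive}, and the equivalence in (b) is Lemma \ref{lemUnique}.

By Lemma \ref{lemAxioms}, the axioms in $\mathcal{A}$ hold in $\E_1$ if $\ax{AC} \notin \mathcal{A}$, and in $\E_2$ if $\ax{SC} \notin \mathcal{A}$. In both models \ax{Ex} fails by Theorem \ref{thmProduct}, and \ax{Fac} fails by that theorem together with Lemma \ref{lemHypo}.

If $\ax{WP} \notin \mathcal{A}$, then the axioms in $\mathcal{A}$ hold in $\mathcal{F}$. There \ax{PP} fails by Theorem \ref{thmChoice}, and hence so does \ax{Fac}, again by Lemma \ref{lemHypo}.
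\end{proof}

\begin{remark}
The two halves of Quillen's theorem thus rest on different principles, and neither half implies the other. The models compare as follows:
\begin{center}
\begin{tabular}{c|l|c|c}
\textbf{Model} & \textbf{Axioms} & \textbf{Existence} & \textbf{Uniqueness} \\ \hline
$\Spc$ & \ax{LEM}, \ax{AC}, \ax{SC}, \ax{WP} & holds & holds \\
$\E_1$ & \ax{LEM}, \ax{SC}, \ax{WP} & fails, even for groups & holds \\
$\E_2$ & \ax{LEM}, \ax{AC}, \ax{WP} & fails & holds \\
$\mathcal{F}$ & \ax{LEM}, \ax{AC}, \ax{SC} & holds & fails
\end{tabular}
\end{center}
Hoyois \cite{Hoyois} shows that in every $\infty$-topos the acyclic maps are the left class of \textit{some} modality. By Theorems \ref{thmProduct} and \ref{thmSheaf}, its reflection can fail to kill a perfect subgroup, and can change a simply connected object. So its right class is in general not the one proposed in \cite{BJR}. We do not decide whether this modality can be constructed inside type theory with a different description of its right class.
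\end{remark}

\section{Acknowledgements}

The language describing closure under sums and under products as separate algebraic structures on a polynomial is taken from Awodey and Newstead \cite{AN}. The closest earlier work on the problem itself is that of Hoyois \cite{Hoyois} and of Buchholtz, de Jong and Rijke \cite{BJR}.

Several other ingredients are borrowed. Acyclic spaces built from infinite trees of commutators appear in Berrick and Casacuberta \cite{BC}. Theorem \ref{thmEssential} is a variant of Cohen's method \cite{Cohen} for studying maps from products into loop spaces. The use of cohomology to witness failures of choice goes back to Blass \cite{Blass}. Sheaves on infinite-dimensional compact spaces are a known source of $\infty$-connected objects \cite[\S6.5.4]{HTT}, and $\mathcal{F}$ is an $\infty$-topos of parametrised objects in the sense of Joyal and Hoyois \cite{HoyoisLoci}.

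\begin{thebibliography}{BdJR24}
\addcontentsline{toc}{section}{References}

\bibitem[Ada56]{Adams}
J.~F. Adams. On the cobar construction. \textit{Proc. Nat. Acad. Sci. USA}, 42:409--412, 1956.

\bibitem[AN18]{AN}
S.~Awodey and C.~Newstead. Polynomial pseudomonads and dependent type theory. arXiv preprint, February 2018.

\bibitem[AS24]{AS}
C.~B. Aberl\'e and D.~I. Spivak. Polynomial universes in homotopy type theory. arXiv preprint, 2024.

\bibitem[BC99]{BC}
A.~J. Berrick and C.~Casacuberta. A universal space for plus-constructions. \textit{Topology}, 38:467--477, 1999.

\bibitem[BdJR24]{BJR}
U.~Buchholtz, T.~de Jong and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. arXiv:2401.14106, 2024.

\bibitem[Bla83]{Blass}
A.~Blass. Cohomology detects failures of the axiom of choice. \textit{Trans. Amer. Math. Soc.}, 279:257--269, 1983.

\bibitem[Bou75]{Bousfield}
A.~K. Bousfield. The localization of spaces with respect to homology. \textit{Topology}, 14:133--150, 1975.

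\bibitem[Coh95]{Cohen}
F.~R. Cohen. On combinatorial group theory in homotopy. \textit{Contemp. Math.}, 188:57--63, 1995.

\bibitem[GK13]{GK}
N.~Gambino and J.~Kock. Polynomial functors and polynomial monads. \textit{Math. Proc. Cambridge Philos. Soc.}, 154:153--192, 2013.

\bibitem[HH79]{HH}
J.-C. Hausmann and D.~Husemoller. Acyclic maps. \textit{Enseign. Math.}, 25:53--75, 1979.

\bibitem[Hoy19a]{Hoyois}
M.~Hoyois. On Quillen's plus construction. Note, 2019.

\bibitem[Hoy19b]{HoyoisLoci}
M.~Hoyois. Topoi of parametrized objects. \textit{Theory Appl. Categ.}, 34:243--248, 2019.

\bibitem[Lur09]{HTT}
J.~Lurie. \textit{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem[Mil54]{Milnor}
J.~Milnor. Link groups. \textit{Ann. of Math.}, 59:177--195, 1954.

\bibitem[Qui71]{Quillen}
D.~Quillen. Cohomology of groups. In \textit{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, volume 2, pages 47--51, 1971.

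\bibitem[Rap19]{Raptis}
G.~Raptis. Some characterizations of acyclic maps. \textit{J. Homotopy Relat. Struct.}, 14:773--785, 2019.

\bibitem[RSS20]{RSS}
E.~Rijke, M.~Shulman and B.~Spitters. Modalities in homotopy type theory. \textit{Log. Methods Comput. Sci.}, 16(1), 2020.

\bibitem[Shu19]{Shulman}
M.~Shulman. All $(\infty,1)$-toposes have strict univalent universes. arXiv:1904.07004, 2019.

\bibitem[Uni13]{UF}
The Univalent Foundations Program. \textit{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem[Whi78]{Whitehead}
G.~W. Whitehead. \textit{Elements of Homotopy Theory}. Springer, 1978.

\end{thebibliography}

\end{document}
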